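# A short proof of the Degiovanni–Pluda three-solution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degiovanni and Pluda proved that a non-variational elliptic equation with quadratic growth in the gradient has a positive, a negative and a sign-changing solution. To do so they built a degree theory for variational inequalities with natural growth. We prove the same theorem, under the same hypotheses, with the classical Leray–Schauder degree and a single homotopy.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded, open and connected, and put $X=W^{1,2}_0(\Omega)$. Consider
$$-\operatorname{div}\big(A(x,u)\nabla u\big)+B(x,u)|\nabla u|^2=g(x,u),\qquad u\in X\cap L^\infty(\Omega).\tag{1}$$
Equations are understood weakly, with test functions in $X\cap L^\infty(\Omega)$. The Carathéodory functions $A,B,g:\Omega\times\mathbb R\to\mathbb R$ satisfy the following hypotheses.

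- **(h1)** For every $R>0$ there are $\nu_R,\beta_R>0$ such that $\nu_R\le A(x,s)\le\beta_R$, $|B(x,s)|\le\beta_R$ and $|g(x,s)|\le\beta_R|s|$ for a.e. $x$ and all $|s|\le R$.
- **(h2)** There are $\underline M<0<\overline M$ with $g(x,\underline M)\ge0\ge g(x,\overline M)$ for a.e. $x$.
- **(h3)** The function $g(x,\cdot)$ is differentiable at $0$ for a.e. $x$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues, repeated according to multiplicity, of
$$-\operatorname{div}\big(A(x,0)\nabla z\big)-D_sg(x,0)z=\lambda z,\qquad z\in X.\tag{2}$$

**Theorem** (Degiovanni–Pluda [8, Theorem 1.1]). *Assume (h1)–(h3), and suppose that $\lambda_k<0<\lambda_{k+1}$ for some even $k\ge2$. Then (1) has three solutions $u_1,u_2,u_3\in X\cap L^\infty(\Omega)\cap C(\Omega)$ such that $u_1<0$ in $\Omega$, $u_2>0$ in $\Omega$, and $u_3$ changes sign.*

### Previous work

For constant $A$ and $B=0$, results of this kind are due to Ambrosetti–Mancini [4], Struwe [11] and Ambrosetti–Lupo [2]. That case is variational, and $\lambda_2<0$ suffices. For equations with natural growth, Boccardo, Murat and Puel [5, 6] obtained a solution between a subsolution and a supersolution, but here that solution may be $0$.

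The only earlier proof of the Theorem that I know is the one in [8]. It starts from the degree for variational inequalities with maps of class $(S)_+$. It then constructs an index for obstacle problems with natural growth, using Mosco convergence, Michael's selection theorem, capacity theory and a compactness argument of Almi–Degiovanni [1]. Finally it computes, by separate homotopies, the indices of the positive solutions, of the negative solutions, of $0$, and of the whole solution set. This general theory has other uses [7], and we do not reprove it.

### What is new

The contribution is a proof that needs none of this theory. It rests on three observations.

1. The estimates that separate one-signed solutions, sign-changing solutions and $0$ use only a differential inequality. They are therefore uniform under truncation of the gradient term, and a degree is needed only for bounded nonlinearities.
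2. After adding $\lambda u$ to the right-hand side, the index of the one-signed solutions follows by subtraction. Between $\lambda_1$ and $\lambda_2$ the sign-changing solutions have index $0$ and the trivial solution has index $-1$. So the one-signed solutions have index $2$.
3. Positive and negative solutions need not be counted separately. An odd reflection turns the existence of a one-signed solution into the existence of one of each sign.

The individual devices are classical. Truncation and exponential test functions come from [5, 6]. Following nodal classes and index jumps along a parameter, as well as odd reflection, are ideas from bifurcation theory, in particular from Rabinowitz [10]. Lemma 1(b) is the usual estimate of Faber–Krahn type. Normalising small solutions and using the strong maximum principle to separate solutions are also features of [8].

## 2. Preliminaries

Call a function $u$ *nodal* if $u^+\ne0$ and $u^-\ne0$, where $u^\pm=\max\{\pm u,0\}$. Call it *one-signed* if it is neither nodal nor zero. Infima and suprema are essential ones.

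### Quoted results

Besides basic Sobolev space and spectral theory, we use three textbook results.

**(E) First eigenvalue** [9, Theorem 8.38]. The eigenvalue $\lambda_1$ is simple and has a positive eigenfunction. By orthogonality, the eigenfunctions of all other eigenvalues are nodal.

**(W) Linear weak Harnack inequality** [9, Theorem 8.18]. Let $a$ be measurable and lie between two positive constants, and let $\kappa,\ell\ge0$ be constants. Suppose that $w\in W^{1,2}(\Omega)$ satisfies $-\operatorname{div}(a\nabla w)+\kappa w\ge-\ell$, and that $w\ge0$ on a ball $\mathbb B_{4r}\subset\Omega$. Then, on the concentric balls,
$$\frac1{|\mathbb B_{2r}|}\int_{\mathbb B_{2r}}w\le C\Big(\inf_{\mathbb B_r}w+\ell r\Big),$$
with $C$ independent of $w$ and of the ball. (Low dimensions follow by adding dummy variables.)

**(D) Leray–Schauder degree** [3, Chapters 3–4]. Let $J$ be a compact interval. Let $(\lambda,u)\mapsto T_\lambda u$ be a continuous map $J\times X\to X$ that has bounded range and sends bounded sets to relatively compact sets. Put $\Sigma=\{(\lambda,u):u=T_\lambda u\}$. For $Z\subset\Sigma$ write $Z_\lambda=\{u:(\lambda,u)\in Z\}$. Every open and closed subset of $\Sigma_\lambda$ has an *index*, the degree of $\mathrm{id}-T_\lambda$ on a small neighbourhood of it.

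- **(D1)** The index is additive, $\operatorname{ind}\emptyset=0$, and $\operatorname{ind}\Sigma_\lambda=1$.
- **(D2)** If $Z$ is open and closed in $\Sigma$, then $\operatorname{ind}Z_\lambda$ is constant on $J$.
- **(D3)** Suppose that $T_\lambda0=0$ and that $T_\lambda$ has a Fréchet derivative $K$ at $0$ for which $1$ is not an eigenvalue. Then $0$ is isolated in $\Sigma_\lambda$ and has index $(-1)^d$, where $d$ is the total algebraic multiplicity of the eigenvalues of $K$ in $(1,\infty)$.

### Normalisation

Put $I=[\underline M,\overline M]$, $M=\max\{-\underline M,\overline M\}$, $\nu=\nu_M$ and $\beta=\beta_M$. Write $g(x,s)=q(x,s)s$, with $q(x,0)=D_sg(x,0)$. Let $\bar s$ denote the point of $I$ nearest to $s$.

We seek solutions with values in $I$, so we may replace $A,B,q$ by their values at $(x,\bar s)$. Then, for a.e. $x$ and all $s$,
$$\nu\le A\le\beta,\qquad |B|\le\beta,\qquad |q|\le\beta,\qquad q(x,s)\le0\ \text{ if } s\notin(\underline M,\overline M).\tag{H}$$

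From now on we assume only (H), the hypothesis on the eigenvalues, and that $A,B,q$ are Carathéodory functions, *except that $B(x,\cdot)$ may be discontinuous at $0$*. This exception allows the reflection at the end of the proof.

## 3. Two lemmas on a differential inequality

Let $S$ be the set of pairs $(\lambda,u)\in[-\beta,0]\times X$ such that $u$ has values in $I$ and
$$-\operatorname{div}\big(A(x,u)\nabla u\big)+h=\big(q(x,u)+\lambda\big)u\tag{3}$$
for some measurable $h$ with $|h|\le\beta|\nabla u|^2$.

**Lemma 1.** *There are $C_0,\delta>0$ such that every $(\lambda,u)\in S$ has the following properties.*

*(a) $\|\nabla u^\pm\|_2^2\le C_0(\beta+\lambda)\|u^\pm\|_2^2$. In particular, $u=0$ if $\lambda=-\beta$.*

*(b) If $u$ is nodal, then $\{u>0\}$ and $\{u<0\}$ both have measure at least $\delta$.*

*(c) $u$ is continuous in $\Omega$. If $u$ is one-signed, it has no zero in $\Omega$.*

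*Proof.* Put $a=A(x,u)$, $p=q(x,u)+\lambda$ and $\gamma=\beta/\nu$. Let $w$ be either $u$ or $-u$, so that $-\operatorname{div}(a\nabla w)\pm h=pw$. Test this equation with $e^{\gamma w}v$, where $0\le v\in X\cap L^\infty$. Since $\gamma a|\nabla w|^2\ge|h|$, we get
$$\int ae^{\gamma w}\nabla w\cdot\nabla v\le\int p\,e^{\gamma w}wv.\tag{4}$$

(a) Take $v=w^+$ and use $p\le\beta+\lambda$. This gives (a) with $C_0=e^{\gamma M}/\nu$.

(b) Fix $\sigma>2$ such that $X$ embeds in $L^\sigma$. The Sobolev inequality, (a) and Hölder's inequality give
$$\|w^+\|_\sigma\le C\|w^+\|_2\le C\,|\{w>0\}|^{1/2-1/\sigma}\,\|w^+\|_\sigma,$$
with $C$ independent of $(\lambda,u)$. Divide by $\|w^+\|_\sigma$.

(c) Inequality (4), applied to $-w$, shows that
$$-\operatorname{div}\big(ae^{-\gamma w}\nabla w\big)\ge-C_1|w|\ge -C_1M\qquad(w=\pm u),\tag{5}$$
where $C_1=2\beta e^{\gamma M}$. Fix a point of $\Omega$, and let $\omega(r)=\sup_{\mathbb B_r}u-\inf_{\mathbb B_r}u$ for small balls centred there. Apply (W), with $\kappa=0$ and $\ell=C_1M$, to $u-\inf_{\mathbb B_{4r}}u$ and to $\sup_{\mathbb B_{4r}}u-u$. Adding the two results gives
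$$\omega(4r)\le C\big(\omega(4r)-\omega(r)+r\big).$$
Since $\omega$ is bounded and monotone, the right-hand side tends to $0$ with $r$. Thus $\omega(0+)=0$ at every point, and $u$ has a continuous representative.

Suppose now that $w\ge0$. By (5) and (W), with $\kappa=C_1$ and $\ell=0$, the zero set of $w$ is open. It is also closed in $\Omega$, so it is either empty or all of $\Omega$. ∎

**Lemma 2.** *Let $(\mu_j,u_j)\in S$ converge in $\mathbb R\times X$ to $(\lambda,u)\in S$.*

*(a) If all $u_j$ are one-signed, then either $u$ is one-signed, or $u=0$ and $\lambda=\lambda_1$.*

*(b) If all $u_j$ are nodal, then either $u$ is nodal, or $u=0$ and $\lambda=\lambda_i$ for some $i\ge2$.*

*Proof.* By Lemma 1(a), the functions $z_j=u_j/\|u_j\|_2$ are bounded in $X$. Along a subsequence, $u_j\to u$ a.e., and $z_j\to z$ weakly in $X$, strongly in $L^2$ and a.e. In particular $\|z\|_2=1$.

If $u\ne0$, then $z=u/\|u\|_2$. If $u=0$, divide equation (3) for $u_j$ by $\|u_j\|_2$. By Lemma 1(a), the corresponding term $h_j$ satisfies
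$$\frac{\|h_j\|_1}{\|u_j\|_2}\le\frac{\beta\|\nabla u_j\|_2^2}{\|u_j\|_2}\le C_0\beta^2\|u_j\|_2\to0.$$
The coefficients $A(x,u_j)$ and $q(x,u_j)$ converge boundedly a.e. to $A(x,0)$ and $q(x,0)$. Hence $z$ is an eigenfunction of (2) with eigenvalue $\lambda$.

In view of (E), it remains to show that $z$ has the same type as the $u_j$. This is clear if the $u_j$ are one-signed. Suppose that they are nodal and that $z$ is not, say $z\ge0$. Then $z>0$ a.e., by Lemma 1(c) if $u\ne0$ and by (E) if $u=0$. Since $z_j\to z$ a.e., it follows that $|\{u_j<0\}|\to0$. This contradicts Lemma 1(b). ∎

## 4. The truncated equation

For $j\ge1$ put
$$H_j(x,s,\xi)=B(x,s)\min\{|\xi|^2,\,j\theta(s)\},\qquad\theta(s)=s^2(s-\underline M)^+(\overline M-s)^+.$$
Each $H_j$ is a bounded Carathéodory function; continuity at $s=0$ holds because $\theta(0)=0$. Moreover $|H_j|\le\beta|\xi|^2$.

**Lemma 3.** *For each $j$, the equation*
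$$-\operatorname{div}\big(A(x,u)\nabla u\big)+H_j(x,u,\nabla u)=q(x,u)u\tag{6}$$
*has a one-signed solution and a nodal solution in $X$, both with values in $I$.*

*Proof.* **Step 1: a fixed point problem.** For $w\in X$ and $f\in L^2$, let $R(w,f)\in X$ be the solution $u$ of the linear equation $-\operatorname{div}(A(x,w)\nabla u)=f$. We have
$$w_m\to w\ \text{a.e.},\quad f_m\rightharpoonup f\ \text{in }L^2\quad\Longrightarrow\quad R(w_m,f_m)\to R(w,f)\ \text{in }X.\tag{7}$$
Indeed, call these solutions $u_m$ and $u$. Subtracting their equations gives
$$\nu\|\nabla(u_m-u)\|_2\le\|f_m-f\|_{X'}+\big\|\big(A(x,w_m)-A(x,w)\big)\nabla u\big\|_2 .$$
The right-hand side tends to $0$ by Rellich's theorem and dominated convergence.

For $\lambda\in[-\beta,0]$ and $w\in X$ define
$$F_\lambda(w)=\big(q(x,w)+\lambda\big)\bar w-H_j(x,w,\nabla w),\qquad T_\lambda w=R\big(w,F_\lambda(w)\big).$$
The map $(\lambda,w)\mapsto F_\lambda(w)\in L^2$ is continuous and has bounded range. By (7) and Rellich's theorem, $T$ satisfies the assumptions of (D).

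Let $u=T_\lambda u$. By (H) and the choice of $\theta$, we have $F_\lambda(u)\le0$ where $u\ge\overline M$, and $F_\lambda(u)\ge0$ where $u\le\underline M$. Testing with $(u-\overline M)^+$ and $(\underline M-u)^+$ shows that $u$ has values in $I$. Thus $\Sigma\subset S$, and the fixed points of $T_0$ solve (6).

**Step 2: the index of $0$.** Put $c=q(x,0)+\lambda$ and $Kz=R(0,cz)$. We claim that $K$ is the Fréchet derivative of $T_\lambda$ at $0$.

Let $0\ne w_m\to0$ in $X$, and put $z_m=w_m/\|w_m\|_X$. Along a subsequence, $w_m\to0$ a.e. and $z_m\to z$ in $L^2$. Since $\theta(s)\le Cs^2$, we can write $F_\lambda(w_m)=c_mw_m$, where the $c_m$ are uniformly bounded and $c_m\to c$ a.e. By (7),
$$\frac{T_\lambda w_m-Kw_m}{\|w_m\|_X}=R(w_m,c_mz_m)-R(0,cz_m)\to Kz-Kz=0.$$
This proves the claim.

The operator $K$ is compact and symmetric for the scalar product $\langle z,v\rangle=\int A(x,0)\nabla z\cdot\nabla v$, and
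$$\langle z-Kz,z\rangle=\int \Big(A(x,0)|\nabla z|^2-q(x,0)z^2-\lambda z^2\Big).$$
Consider the largest dimension of a subspace on which this form is negative definite. By the left-hand side, it is the number of eigenvalues of $K$ above $1$. By the right-hand side, it is the number of $\lambda_i$ below $\lambda$. Also, $Kz=z$ is exactly equation (2). So (D3) gives
$$\operatorname{ind}\{0\}=(-1)^{\#\{i\,:\,\lambda_i<\lambda\}}\qquad\text{if $\lambda$ is not an eigenvalue of (2).}\tag{8}$$

**Step 3: counting.** Split $\Sigma=O\cup P\cup N$ according as $u$ is zero, one-signed or nodal. Fix $\mu\in(\lambda_1,\lambda_2)$. We have $\lambda_1\ge-\beta$ because $|q|\le\beta$, and $\lambda_2<0$ because $k\ge2$. Hence $-\beta<\mu<0$.

By Lemma 2, the sets $O\cup N$ and $O\cup P$ are closed, so $P$ and $N$ are open in $\Sigma$. The same lemma shows that the part of $N$ over $[-\beta,\mu]$ is closed, and that the part of $P$ over $[\mu,0]$ is closed. By Lemma 1(a), $N_{-\beta}$ is empty. Applying (D2) on these two intervals, we get
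$$\operatorname{ind}N_\mu=\operatorname{ind}N_{-\beta}=0,\qquad\operatorname{ind}P_0=\operatorname{ind}P_\mu.$$

At $\lambda=\mu$ and at $\lambda=0$, the sets $\{0\}$, $P_\lambda$ and $N_\lambda$ are open and closed in $\Sigma_\lambda$. By (D1) and (8),
$$1=-1+\operatorname{ind}P_\mu+0,\qquad 1=(-1)^k+\operatorname{ind}P_0+\operatorname{ind}N_0.$$
The first identity gives $\operatorname{ind}P_0=2$. Since $k$ is even, the second gives $\operatorname{ind}N_0=-2$. So $P_0$ and $N_0$ are both nonempty. ∎

## 5. Proof of the Theorem

We first remove the truncation.

**Lemma 4.** *The equation*
$$-\operatorname{div}\big(A(x,u)\nabla u\big)+B(x,u)|\nabla u|^2=q(x,u)u\tag{9}$$
*has a one-signed solution and a nodal solution in $X$, both with values in $I$.*

*Proof.* Choose solutions $u_j$ of (6) as in Lemma 3, either all one-signed or all nodal. Then $(0,u_j)\in S$, so $(u_j)$ is bounded in $X$ by Lemma 1(a). Along a subsequence, $u_j\to u$ weakly in $X$ and a.e., and $u$ has values in $I$.

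Put $w_j=u_j-u$ and $\phi(s)=\sinh\big((2\beta+1)s/\nu\big)$. Then
$$\nu\phi'-2\beta|\phi|\ge1,\qquad|H_j(x,u_j,\nabla u_j)|\le2\beta|\nabla w_j|^2+2\beta|\nabla u|^2.$$
Testing (6) with $\phi(w_j)$ therefore gives
$$\int|\nabla w_j|^2\le\beta\int\big(M+2|\nabla u|^2\big)|\phi(w_j)|-\int A(x,u_j)\phi'(w_j)\nabla u\cdot\nabla w_j .$$
Since $|w_j|\le2M$, the first term on the right tends to $0$ by dominated convergence. The second tends to $0$ because $A(x,u_j)\phi'(w_j)\nabla u$ converges strongly in $L^2$ and $\nabla w_j\rightharpoonup0$. Thus $u_j\to u$ in $X$. Along a further subsequence, $\nabla u_j\to\nabla u$ a.e., with a common majorant in $L^2$.

We claim that $H_j(x,u_j,\nabla u_j)\to B(x,u)|\nabla u|^2$ a.e., and hence in $L^1$.

- Where $\theta(u)>0$, the truncation is eventually inactive, and $B(x,\cdot)$ is continuous at $u(x)\ne0$.
- Elsewhere $u\in\{\underline M,0,\overline M\}$, so $\nabla u=0$ a.e. on that set. There $|H_j(x,u_j,\nabla u_j)|\le\beta|\nabla u_j|^2\to0$.

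Consequently $u$ solves (9), and $(0,u)\in S$. Since $0$ is not an eigenvalue of (2), Lemma 2 shows that $u$ has the same type as the $u_j$. ∎

*Proof of the Theorem.* Solutions of (9) with values in $I$ solve (1), and they are continuous by Lemma 1(c). So Lemma 4 provides the sign-changing solution.

To obtain a solution of prescribed sign $\varepsilon\in\{+1,-1\}$, replace $A,B,q$ by
$$A(x,\varepsilon|s|),\qquad\operatorname{sgn}(\varepsilon s)\,B(x,\varepsilon|s|),\qquad q(x,\varepsilon|s|).$$
Replace $I$ by $[-\overline M,\overline M]$ if $\varepsilon=+1$, and by $[\underline M,-\underline M]$ if $\varepsilon=-1$. The standing assumptions of Section 2 still hold, and the eigenvalue problem (2) is unchanged.

By Lemma 4 and Lemma 1(c), the new equation has a continuous one-signed solution $u$ that has no zeros and takes values in the new interval. The new equation is odd, so $-u$ is also a solution, and we may assume that $\varepsilon u>0$ in $\Omega$. Then $u$ has values in the original interval $I$. The new and old coefficients agree for $\varepsilon s>0$, so $u$ solves (1). The two choices of $\varepsilon$ give the negative and the positive solution. ∎
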